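\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newcommand{\Zl}{\mathbb{Z}_l}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Hp}{H^1_{\mathrm{par}}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\isom}{\stackrel{\sim}{\rightarrow}}

\begin{document}

\title{Cuspidalization of hyperbolic curves without weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mochizuki, Hoshi and Wakabayashi proved that a Frobenius-preserving isomorphism between the geometrically pro-$l$ fundamental groups of hyperbolic curves over finite fields lifts to the associated configuration spaces. We prove this, with no Frobenius condition, over every field whose $l$-adic cyclotomic character has infinite image. In positive characteristic this hypothesis is also necessary. The result follows from a group-theoretic lifting criterion, which also applies over $\mathbb{Q}^{\mathrm{ab}}$ and shows that the fiber-preserving outer automorphism groups of pro-$l$ configuration space groups stabilize at two points.
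\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

This paper is concerned with the following question.

\begin{problem}
Let $X$ be a hyperbolic curve over a field $K$ in which a prime $l$ is invertible. For which $K$ does the geometrically pro-$l$ fundamental group of $X$ determine those of the configuration spaces of $X$?
\end{problem}

Write $X_n$ for the $n$-th configuration space, $\Pi_{X_n}$ for its geometrically pro-$l$ fundamental group, and $\Delta_{X_n}\subseteq\Pi_{X_n}$ for the geometric part. Let $p_j$ be the projection which forgets the $j$-th point. If $Y$ is a hyperbolic curve over a field $L$ in which $l$ is invertible, we call an isomorphism $\Pi_{X_n}\isom\Pi_{Y_n}$ or $\Delta_{X_n}\isom\Delta_{Y_n}$ \emph{admissible} if it maps $\ker p_j$ onto $\ker p_j$ for $j=1,\dots,n$.

For finite $K$ and $L$, Wakabayashi \cite[Theorem A]{W} showed that a Frobenius-preserving isomorphism $\Pi_{X\setminus\{x\}}\isom\Pi_{Y\setminus\{y\}}$ which matches the decomposition groups of $x$ and $y$ extends to $\Pi_{X_2}\isom\Pi_{Y_2}$. He went on to prove that every Frobenius-preserving isomorphism $\Pi_X\isom\Pi_Y$ lifts to all $\Pi_{X_n}$ \cite[Theorem C]{W}; the proper case is due to Mochizuki \cite{Cusp} and Hoshi \cite{H}. These proofs split the weight filtration by means of the eigenvalues of Frobenius. Our main result shows that weights are not needed.

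\begin{intthm}\label{A}
Suppose that $K$ satisfies at least one of the following conditions.
\begin{itemize}
\item[(a)] The cyclotomic character $\chi_K:G_K\to\Zl^\times$ has infinite image.
\item[(b)] Every abelian variety over a finite extension $K'$ of $K$ has only finitely many $K'$-rational points of $l$-power order.
\end{itemize}
Let $\alpha_1:\Pi_X\isom\Pi_Y$ be an isomorphism with $\alpha_1(\Delta_X)=\Delta_Y$. Then for every $n\geq2$ there is an admissible isomorphism
\[ \alpha_n:\Pi_{X_n}\isom\Pi_{Y_n} \]
inducing $\alpha_1$ on the first factor. It is unique up to conjugation by $\Delta_{Y_n}$ and is compatible with the outer actions of the symmetric group. For $j=1,\dots,n$, the square
\[\begin{CD}
\Pi_{X_n} @>\alpha_n>> \Pi_{Y_n}\\
@Vp_jVV @VVp_jV\\
\Pi_{X_{n-1}} @>\alpha_{n-1}>> \Pi_{Y_{n-1}}
\end{CD}\]
commutes up to conjugation by $\Delta_{Y_{n-1}}$.
\end{intthm}

The form with a removed point, which generalizes \cite[Theorem A]{W} directly, is Corollary \ref{point}. Condition (a) holds for all finitely generated fields and all nonarchimedean local fields of characteristic $\neq l$, including the finite extensions of $\mathbb{Q}_l$. Condition (b) holds for $\mathbb{Q}^{\mathrm{ab}}$ by a theorem of Ribet \cite{R}. Over finite fields, number fields and $p$-adic local fields, the equality $\alpha_1(\Delta_X)=\Delta_Y$ is automatic (Remark \ref{auto}). In positive characteristic the Problem is answered completely: the conclusion of Theorem \ref{A} holds for all $X$, $Y$, $\alpha_1$ \emph{if and only if} $K$ satisfies (a) (Proposition \ref{sharp}).

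We now outline the paper. In Section 1 we study the kernel of $\Delta_{X_2}\to\Delta_X\times\Delta_X$. Its lower central quotients are spread out over the symmetric powers of the profinite set $\Delta_X$. An integral class which is invariant under a pro-$l$ group is supported on the closure of the finite orbits, and this observation takes the place of weights.

In Section 2 we determine the relevant finite orbits. The main point is Proposition \ref{nofix}: an automorphism of a closed hyperbolic pro-$l$ surface group which has infinite order on $H_2$ fixes no nontrivial element.

In Section 3 we prove the following criterion, in which no Galois group appears. Let $\mcI_n(X,Y)$ be the set of admissible isomorphisms $\Delta_{X_n}\isom\Delta_{Y_n}$ modulo inner automorphisms. Call an element of $\Delta_X$ \emph{cuspidal} if it is trivial or lies in the inertia subgroup of a cusp. Call an isomorphism \emph{cuspidal} if it induces a bijection on cuspidal elements.

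\begin{intthm}\label{B}
Let $\alpha:\Delta_X\isom\Delta_Y$ be a cuspidal isomorphism. Suppose that there is a subgroup $J\subseteq\Out(\Delta_X)$ such that
\begin{itemize}
\item[(1)] the elements of $J$ lift to $\mcI_2(X,X)$, and those of $\alpha J\alpha^{-1}$ lift to $\mcI_2(Y,Y)$;
\item[(2)] every conjugacy class of $\Delta_X$ with finite $J$-orbit is cuspidal.
\end{itemize}
Then $\alpha$ lifts to a unique element of $\mcI_2(X,Y)$.
\end{intthm}

In Section 4 we apply Theorem \ref{B} twice. Taking for $J$ the image of $G_K$ gives Theorem \ref{A} for $n=2$. Taking for $J$ the monodromy of $X_n\to X_{n-1}$ gives the next theorem, which holds over any field and supplies the case $n\geq3$.

\begin{intthm}\label{C}
The map $\mcI_{n+1}(X,Y)\to\mcI_n(X,Y)$ induced by $p_{n+1}$ is injective for $n\geq1$ and bijective for $n\geq2$. Every element of $\mcI_n(X,Y)$ is compatible with the outer actions of the symmetric group.
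\end{intthm}

We end with further comments on earlier work. For proper curves over $p$-adic local fields, Mochizuki \cite{Cusp} reconstructed the maximal cuspidally abelian quotient of $\Pi_{X_2}$; Lemma \ref{theta} is a variant of this. If $K$ is a finite extension of $\mathbb{Q}$ or $\mathbb{Q}_l$ and $\alpha_1$ lies over an isomorphism of fields, Theorem \ref{A} follows from \cite{Loc}.

In Theorem \ref{C}, injectivity and compatibility with the symmetric group are known for automorphisms which preserve cuspidal inertia. Bijectivity was proved by Mochizuki and Hoshi for $n\geq3$ in the affine case and $n\geq4$ in the proper case \cite{CmbCsp,HM1,HM2}; for the tripod see also \cite{HS}. The bound $n\geq2$ is optimal (Proposition \ref{sharp}; see also \cite[Theorem A]{HM2}). The passage from $n$ to $n+1$ through outer semi-direct products follows \cite{CmbCsp,H,W}. The self-intersection class in the proof of Proposition \ref{nofix} is suggested by the splitting theory of Kropholler and Roller \cite{KR}.

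The results of \cite{CmbCsp,HM1,HM2} also cover full profinite groups, whereas our method is pro-$l$. We also leave the Problem open for fields of characteristic zero which satisfy neither (a) nor (b).

\section*{Notations and Conventions}

\noindent{\bf Groups:} Homomorphisms are continuous, and subgroups generated by a set are understood to be closed. We write $\mfS_n$ for the symmetric group. The automorphism group of a finitely generated pro-$l$ group is profinite and virtually pro-$l$. If $G$ is a center-free closed normal subgroup of $\Pi$, then $\Pi\cong\Aut(G)\times_{\Out(G)}\Pi/G$. Hence:
\begin{itemize}
\item[(E)] isomorphisms $G\isom G'$ and $\Pi/G\isom\Pi'/G'$ which are compatible with the outer actions come from a unique isomorphism $\Pi\isom\Pi'$.
\end{itemize}

\medskip
\noindent{\bf Modules:} A \emph{module} is an abelian pro-$l$ group. For a profinite set $S=\varprojlim S_i$ we put $\Zl[[S]]=\varprojlim\Zl[S_i]$. Induction is $\Ind_H^GM=\Zl[[G]]\,\widehat\otimes_{\Zl[[H]]}M$. We use continuous (co)homology of pro-$l$ groups of type $FP_\infty$. It commutes with inverse limits, so spectral sequences, Shapiro's lemma for homology, and duality extend from finite modules to all modules; see \cite{NSW,RZ}.

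\medskip
\noindent{\bf Curves:} The group $\Delta_{X_n}$ is center-free and is generated by the $\ker p_j$. The kernel of $\Delta_{X_n}\to\Delta_{X_m}$ is $\Delta_{Z_{n-m}}$, where $Z$ is the complement of $m$ geometric points in $X$. By specialization, these groups and their inertia subgroups are the pro-$l$ completions of their topological counterparts; see \cite[\S\S1--2]{MT} and \cite[\S1]{W}. For an open subgroup $H\subseteq\Delta_X$, we write $X_H$ for the corresponding geometric covering and $\overline X_H$ for its compactification. The genus of $X_H$ is at least $2$ when $H$ is small.

The group $\Delta=\Delta_X$ is torsion-free, its open subgroups are center-free and not solvable, and its closed subgroups of infinite index are free pro-$l$. It follows that the centralizer $C$ of a nontrivial element is isomorphic to $\Zl$ and is \emph{malnormal}: $C\cap gCg^{-1}=1$ for $g\notin C$. A cuspidal inertia subgroup is the centralizer of each of its nontrivial elements \cite[Proposition 1.2]{CmbGC}. Thus an element with a nontrivial cuspidal power is cuspidal. The set of cuspidal elements is closed.

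If $X$ is proper, Poincar\'e duality gives $H^i(\Delta,M)\cong H_{2-i}(\Delta,M)$. If $X$ is affine and $C_1,\dots,C_r$ are inertia subgroups of its cusps, it gives a natural exact sequence
\begin{equation}\label{dual}
\begin{split}
\textstyle\bigoplus_i H_1(C_i,M)\to H_1(\Delta,M)&\to H^1(\Delta,M)\\
&\textstyle\to\bigoplus_i H^1(C_i,M)\to H_0(\Delta,M)\to0,
\end{split}
\end{equation}
in which $H^1(C_i,M)\cong H_0(C_i,M)$. In both cases $\Hp(\Delta,M)$ denotes the group of classes in $H^1(\Delta,M)$ which vanish on all cuspidal inertia subgroups.

\section{Fundamental groups of second configuration spaces}

We first set up a localization principle, and then apply it to the cohomology of $\Delta_{X_2}$.

\begin{defi}
Let $S$ be a profinite set. A module $M$ is \emph{graded by $S$} if it is equipped with endomorphisms $e_U$, for $U\subseteq S$ open and closed, such that
\[ e_S=1,\qquad e_Ue_V=e_{U\cap V},\qquad e_{U\sqcup V}=e_U+e_V. \]
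For closed $Z\subseteq S$ we put $M_Z=\bigcap_{U\supseteq Z}e_UM$. We call $M_s=M_{\{s\}}$ the \emph{fiber} at $s$. An action of a profinite group $G$ on $(M,S)$ consists of continuous actions on $M$ and $S$ with $ge_U=e_{gU}g$.
\end{defi}

The Pontryagin duals $(e_UM)^\vee$ form a sheaf on $S$ with stalks $M_s^\vee$. Hence $M\mapsto M_Z$ is exact, and $M_Z=0$ as soon as $M_s=0$ for all $s\in Z$.

\begin{lemma}\label{loc}
Let $G$ act on $(M,S)$.
\begin{itemize}
\item[(i)] Suppose that $G$ is virtually pro-$l$ and that the closed set $Z\subseteq S$ contains all finite $G$-orbits. Then $M^G\subseteq M_Z$.
\item[(ii)] Suppose that $G$ is pro-$l$ of type $FP_\infty$. Then $H^i(G,M)$ is graded by $G\backslash S$, and its fiber at the orbit of $s$ is $H^i(G,\Ind_{G_s}^GM_s)$, where $G_s$ is the stabilizer. The same holds for $H_i$, and for $\Hp$ when $G=\Delta_X$.
\end{itemize}
\end{lemma}

\begin{proof}
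(i) We may take $Z$ to be the closure of the union of the finite orbits. Replacing $S$ by an invariant open and closed subset disjoint from $Z$, we must show that $M^G=0$ if there is no finite orbit.

Let $m\in M^G$, and let $\lambda:M\to\mathbb{Z}/l^a$ be a homomorphism. It is fixed by an open pro-$l$ subgroup $G_0$ of $G$. All $G_0$-orbits in $S$ are infinite. By compactness, $S$ has a finite $G_0$-invariant partition into open and closed sets $U$ on which every $G_0$-orbit has cardinality at least $l^a$, hence divisible by $l^a$. The terms of $\lambda(m)=\sum_U\lambda(e_Um)$ are constant along these orbits. So $\lambda(m)=0$ for all $\lambda$, and $m=0$.

(ii) The $e_U$ with $U$ invariant define the grading. Since (co)homology commutes with inverse limits, the fiber at an orbit $O=Gs$ is $H^i(G,M_O)$. The natural map $\Ind_{G_s}^GM_s\to M_O$ is a map of $O$-graded modules which is bijective on fibers, so it is an isomorphism. The argument for $H_i$ and $\Hp$ is the same.
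\end{proof}

From now on $\Delta=\Delta_X$.

\begin{lemma}\label{par}
If $A$ is a closed subgroup of a cuspidal inertia subgroup $C$, then $\Hp(\Delta,\Ind_A^\Delta M)=0$ for every $A$-module $M$.
\end{lemma}

\begin{proof}
The Shapiro isomorphism $H_1(A,M)\isom H_1(\Delta,\Ind_A^\Delta M)$ factors through $H_1(C,\Ind_A^\Delta M)$. So the first arrow of \eqref{dual} is surjective.
\end{proof}

Let $\pr_1,\pr_2:\Delta_{X_2}\to\Delta$ be the projections onto the two factors, and put
\[ P=\Delta_{X_2},\qquad Q=\Delta\times\Delta,\qquad F=\ker\pr_1,\qquad N=\ker(P\to Q). \]
Thus $F$ is the pro-$l$ fundamental group of $X$ minus a geometric point. Fix a generator $c\in F$ of an inertia subgroup of the diagonal. It generates $N$ as a normal subgroup of $F$, and it is central in the corresponding decomposition group $D\subseteq P$. We choose base points so that $D$ maps onto the diagonal of $Q$. There is an automorphism of $P$, the \emph{switch}, which interchanges the factors of $Q$. So each statement below has a switched counterpart.

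Let $N=N_1\supseteq N_2\supseteq\cdots$ be the lower central series, and put $L_k=N_k/N_{k+1}$. Let $Q$ act on the set $\Delta$ by $(a,b)g=agb^{-1}$. It then acts on the space $S_k=\Delta^k/\mfS_k$ of multisets of size $k$. We call a multiset $\{g,\dots,g\}$ \emph{constant}.

\begin{lemma}\label{Lk}
There is an isomorphism of $Q$-modules $L_1\cong\Zl[[\Delta]]$ which sends $c$ to $[1]$. The Lie algebra $\bigoplus_kL_k$ is, degree by degree, the inverse limit of the free Lie $\Zl$-algebras on the finite quotients of $\Delta$. The multidegree defines a grading of $L_k$ by $S_k$, on which $Q$ acts. For $k\geq2$, the fiber at a constant multiset is zero.
\end{lemma}

\begin{proof}
The $\Zl[[F/N]]$-module $L_1$ is free on $c$. If $X$ is affine, this holds because $F$ is the free pro-$l$ product of a copy of $\Delta$ and $\langle c\rangle$. If $X$ is proper, $L_1$ is the relation module of a one-relator pro-$l$ group of cohomological dimension $2$. As $D$ centralizes $c$, the rule $[g]\mapsto(1,g^{-1})c$ gives the first assertion.

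The group $N\subseteq F$ is free pro-$l$. Conjugating $c$ by a continuous set-theoretic section of $F\to\Delta$, we get a homomorphism from the free pro-$l$ group on the profinite set $\Delta$ to $N$. It is bijective on abelianizations, hence bijective. The remaining assertions follow by passing to the limit from free pro-$l$ groups of finite rank.
\end{proof}

\begin{lemma}\label{orbit}
Let $G\subseteq Q$ be a closed subgroup with open first projection. Then at most one $g\in\Delta$ has finite $G$-orbit. If $g$ exists, it is fixed by $G$, and $\{g,\dots,g\}$ is the only point of $S_k$ with finite orbit. Otherwise $S_k$ has no such point.
\end{lemma}

\begin{proof}
If $(a,b)$ fixes $g$ and $g'$, then $a$ commutes with $g'g^{-1}$. The centralizer of an open subgroup of $\Delta$ is trivial. Finally, the members of a multiset with finite orbit have finite orbits.
\end{proof}

Next we describe $P$ near a cusp.

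\begin{lemma}\label{cusp}
Let $C=\langle\gamma\rangle\subseteq\Delta$ be a cuspidal inertia subgroup. There are a homomorphism $b:C\times\Delta\to P$ lifting the inclusion into $Q$ and an element $c_C\in N$ with the following properties, where $z=b(\gamma,\gamma)$.
\begin{itemize}
\item[(i)] $b(C\times1)$ is a cuspidal inertia subgroup of $\ker\pr_2$.
\item[(ii)] $\pr_1^{-1}(C)$ is the pro-$l$ group obtained from $b(C\times\Delta)$ by adjoining the generator $c_C$ and the single relation $[c_C,z]=1$.
\item[(iii)] Every element of $N/N_k$ which commutes with $z$ lifts to an element of $N$ which commutes with $z$.
\end{itemize}
\end{lemma}

\begin{proof}
We may argue topologically. Write $X$ as the union of an annulus around the cusp and a subsurface $X^\circ$, meeting in a circle. Let the first point run around a circle inside the annulus while the second moves in $X^\circ$. This defines $b$, and (i) holds.

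Base the second point on the boundary of $X^\circ$, and let $c_C$ be a loop in which it encircles the first point within the annulus. Then $F$ is the free product of $b(1\times\Delta)$ and $\langle c_C\rangle$. A full rotation of the annulus represents $z$, so $z$ commutes with $c_C$. This relation determines the action of $b(\gamma,1)$ on $c_C$. Since $\pr_1^{-1}(C)=F\rtimes b(C\times1)$, we obtain (ii).

The class of $c_C$ in $L_1$ is a unit multiple of some $[g]$, and $g\in C$ because $g$ commutes with $\gamma$. Let $N_C$ be generated by the $b(C\times C)$-conjugates of $c_C$. It commutes with $z$ and maps onto $\Zl[[C]]\subseteq L_1$. By Lemma \ref{Lk}, the image of $N_C\cap N_j$ in $L_j$ contains $(L_j)_{C^j/\mfS_j}$. The finite orbits of $\langle(\gamma,\gamma)\rangle$ on $S_j$ lie in $C^j/\mfS_j$. So by Lemma \ref{loc}(i) this image contains all $z$-invariants of $L_j$. Assertion (iii) follows by successive approximation.
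\end{proof}

Let $\theta\in H^2(Q,L_1)$ be the class of the extension $P/N_2$.

\begin{lemma}\label{theta}
\leavevmode
\begin{itemize}
\item[(i)] The classes in $H^2(Q,L_1)$ which vanish on $C\times\Delta$ for every cuspidal inertia subgroup $C$ form a free $\Zl$-module with basis $\theta$.
\item[(ii)] Let $A\subseteq\Delta$ be nontrivial and procyclic. If a nonzero multiple of $\theta$ vanishes on $A\times\Delta$, then $A$ lies in a cuspidal inertia subgroup.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{cusp}, $\theta$ vanishes on each $C\times\Delta$. We claim that $\theta$ is not divisible by $l$. Take an open normal $H\subseteq\Delta$ such that $X_H$ has positive genus. Let $f:L_1\to\mathbb{F}_l$ send $[g]$ to $1$ for $g\in H$ and to $0$ otherwise. If $l$ divided $\theta$, then $f$ would extend to the inverse image of $H\times H$ in $P$. This inverse image is the group of $X_H\times X_H$ minus the graphs of the covering transformations. The extension of $f$ would be ramified along the diagonal and along no other graph, and so would factor through $\Delta_{(X_H)_2}$. But in positive genus the inertia of the diagonal lies in the commutator subgroup (see \cite[Proposition 1.9]{W}). This proves the claim.

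If $X$ is proper, $H^j(1\times\Delta,L_1)$ is $\Zl$ for $j=2$ and zero otherwise. So $H^2(Q,L_1)\cong\Zl$, and restriction to $1\times\Delta$ is injective. This gives (i), and shows that the hypothesis of (ii) never holds.

If $X$ is affine, put $\Omega=\bigsqcup_i\Delta/C_i$. By \eqref{dual}, the module $V=H^1(1\times\Delta,L_1)$ fits into an exact sequence
\[ 0\to V\to\Zl[[\Omega]]\to\Zl\to0 \]
of modules over the first factor. The other $H^j(1\times\Delta,L_1)$ vanish. So $H^2(G\times\Delta,L_1)=H^1(G,V)$ for $G=\Delta$ and for procyclic $G$. The module in (i) is therefore $\Hp(\Delta,V)$.

Let $\delta\in H^1(\Delta,V)$ be the class of the displayed sequence. It has infinite order, since $\Zl[[\Omega]]^\Delta=0$. Lemma \ref{par} gives $\Hp(\Delta,\Zl[[\Omega]])=0$, whence $\Hp(\Delta,V)\subseteq\Zl\delta$. Thus $\theta$ is a unit multiple of $\delta$, which proves (i). In the situation of (ii), we get $\Zl[[\Omega]]^A\neq0$. By Lemma \ref{loc}(i), $A$ has a finite orbit on $\Omega$. So $A$ meets a cuspidal inertia subgroup nontrivially, and hence lies in it.
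\end{proof}

Put $W_k=H^1(F,L_k)$. This module is graded by the quotient $S_k/\Delta$ of $S_k$ by the second factor of $Q$, and the first factor acts on it. The group $F$ is free, and $L_k^F=0$ by Lemma \ref{loc}(i). Hence, for $G=\Delta$ and for procyclic $G\subseteq\Delta$,
\begin{equation}\label{HS}
H^{i+1}(\pr_1^{-1}(G),L_k)=H^i(G,W_k).
\end{equation}

\begin{prop}\label{uniq}
Let $G$ be either $P$ or a subgroup $A\times H$ of $Q$, where $A$ is nontrivial and procyclic and $H$ is open. Then $H^1(G,L_k)=0$ for all $k\geq1$.
\end{prop}

\begin{proof}
Since $L_k^{A\times1}=0$, we have $H^1(A\times H,L_k)=H^1(A\times1,L_k)^H$. The group $H$ has no finite orbit on $A\backslash S_k$, because $A$ has infinite index in $\Delta$. Now apply Lemma \ref{loc}.

By \eqref{HS}, $H^1(P,L_k)=W_k^\Delta$. If $s\in S_k$ has finite orbit in $S_k/\Delta$, then its stabilizer in $Q$ has open first projection, so $s$ is constant by Lemma \ref{orbit}. The constant multisets form a single point of $S_k/\Delta$. For $k\geq2$ the fiber of $W_k$ there is zero, so $W_k^\Delta=0$.

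For $k=1$, take any $A$ as above. Then
\[ H^1(Q,L_1)=H^1(1\times\Delta,L_1)^\Delta\subseteq H^1(1\times\Delta,L_1)^A=H^1(A\times\Delta,L_1)=0. \]
So $H^1(P,L_1)$ is the kernel of the transgression $\mathrm{Hom}_Q(L_1,L_1)\to H^2(Q,L_1)$. The invariants of the diagonal in $L_1$ are $\Zl[1]$, by Lemmas \ref{loc}(i) and \ref{orbit}. Hence the source is generated by the identity. The identity maps to $\pm\theta$, which has infinite order.
\end{proof}

We shall use this in the following way. Let $P'$ be the group $P$ for a curve $Y$, and identify $\Delta_Y$ with $\Delta$ by any isomorphism. Then $L_k'\cong L_k$ as $Q$-modules. For $G$ as in Proposition \ref{uniq}, induction on $k$ and compactness give:
\begin{itemize}
\item[(U)] any two liftings of $G\to Q$ to $P'/N_k'$, or to $P'$, are conjugate under $N'$.
\end{itemize}

\section{Conjugacy classes with finite orbits}

In this section we verify condition (2) of Theorem \ref{B} for Galois actions and for the monodromy of $X_2\to X$. We need the following remark.
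\begin{itemize}
\item[(P)] If $\tau$ acts compatibly on an inverse system of finite sets with limit $S$, then $\tau$ has no nonzero eigenvector in $\Zl[[S]]$ whose eigenvalue is a unit of infinite order.
\end{itemize}
Indeed, $\tau$ has finite order on each $\Zl[S_i]$.

\begin{prop}\label{nofix}
Suppose that $X$ is proper. Let $\sigma$ be an automorphism of $\Delta$ which acts on $H_2(\Delta,\Zl)$ by a unit $\chi$ of infinite order. Then $\sigma$ fixes no nontrivial element of $\Delta$.
\end{prop}

\begin{proof}
Suppose that $\sigma$ fixes $\gamma\neq1$. Then it acts trivially on the centralizer $C\cong\Zl$ of $\gamma$. Put $E=\Delta/C$, with base point $e$, and $M=\Zl[[E]]$. Cap product with the fundamental class $[\Delta]$ gives
\[ H^1(\Delta,M)\cong H_1(\Delta,M)\cong C. \]
Let $u$ be a generator of $H^1(\Delta,M)$; then $\sigma u=\chi^{-1}u$. The restriction of $u$ lies in $H^1(C,M)\cong\Zl[[C\backslash E]]$, so it vanishes by (P). We represent $u$ by a cocycle, again written $u$, which vanishes on $C$.

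Let $T$ be the set $M$ with the affine action $g*m=gm+u(g)$. Choose $m_0\in M$ such that
\[ \chi\,\sigma(u(g))=u(\sigma(g))+\sigma(g)m_0-m_0\qquad(g\in\Delta), \]
and put $\tau(m)=\chi\,\sigma(m)+m_0$. Then $\tau(g*m)=\sigma(g)*\tau(m)$. By malnormality, $e$ is the only point of $E$ with finite $C$-orbit. So $T^C=M^C=\Zl e$ by Lemma \ref{loc}(i), and $\tau$ acts on this line by an affine bijection.

Let $\mfa\subseteq\Zl[[T]]$ and $\mfa_0\subseteq\Zl[[T^C]]$ be the augmentation kernels. We claim that the natural map
\begin{equation}\label{gysin}
\mfa_0\cong H_1(C,\mfa_0)\longrightarrow H_1(\Delta,\mfa)
\end{equation}
is bijective. The completed group ring $\Zl[[M]]$ is the inverse limit of the power series rings in variables $t_x=[x]-1$, where $x$ runs through a finite quotient of $E$. Filter it by order of vanishing. An element $g\in\Delta$ acts by permuting the variables and multiplying by $[u(g)]$. So the filtration is $\Delta$-stable, and its $j$-th graded piece is the permutation module $\Zl[[E^j/\mfS_j]]$.

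We have $\mfa_0=t_e\Zl[[t_e]]$. In degree $j\geq1$, the map $\Ind_C^\Delta\mfa_0\to\mfa$ induces the diagonal inclusion $\Zl[[E]]\to\Zl[[E^j/\mfS_j]]$. By malnormality and torsion-freeness, $\Delta$ acts freely off the diagonal of $E^j/\mfS_j$. So by Lemma \ref{loc}(ii), the cokernel of this inclusion has no homology in positive degrees. Taking successive extensions and the inverse limit, we find that $\Ind_C^\Delta\mfa_0\to\mfa$ is injective and that its cokernel has no homology in positive degrees. This proves the claim.

Let $\nu\in H_1(\Delta,\mfa)$ be the image of $[\Delta]$ under the connecting map of
\[ 0\to\mfa\to\Zl[[T]]\to\Zl\to0. \]
Pushing this extension out to the first graded piece $M$ of $\mfa$ gives the extension with class $u$. So $\nu$ maps to $\pm u\cap[\Delta]\neq0$. The pair $(\sigma,\tau)$ acts on the extension, and therefore multiplies $\nu$ by $\chi$. By \eqref{gysin}, we obtain a nonzero eigenvector of $\tau$ in $\Zl[[T^C]]$ with eigenvalue $\chi$. But an affine bijection of $\Zl$ acts on every $\mathbb{Z}/l^i$. This contradicts (P).
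\end{proof}

\begin{cor}\label{galois}
If $K$ satisfies {\rm(a)} or {\rm(b)}, then every conjugacy class of $\Delta$ with finite $G_K$-orbit is cuspidal.
\end{cor}

\begin{proof}
Suppose that $\gamma$ is not cuspidal and that its centralizer in $\Pi_X$ has open image in $G_K$. Replacing $\gamma$ by a power, we may assume that it lies in an open subgroup $H_0\subseteq\Delta$ with $X_{H_0}$ of genus at least $2$. Choose an open characteristic subgroup $H_1$ of $\Delta$ inside $H_0$ such that $\gamma H_1$ contains no cuspidal element, and put $H=\langle\gamma\rangle H_1$. No cuspidal inertia subgroup of $H$ maps onto the cyclic $l$-group $H/H_1$. So all of them die in its quotient of order $l$, and $\gamma$ has nonzero image in $\Delta_{\overline X_H}^{\mathrm{ab}}$ (cf.\ \cite[Lemma 1.6]{HM1}).

Choose an open subgroup $\Pi'\subseteq\Pi_X$ with $\Pi'\cap\Delta=H$. It defines a model of $X_H$ over a finite extension of $K$. The centralizer of $\gamma$ in $\Pi'$ still has open image in $G_K$. It acts on $H_2(\Delta_{\overline X_H},\Zl)$ through $\chi_K$, so (a) would contradict Proposition \ref{nofix}. It fixes a nonzero element of the $l$-adic Tate module of the Jacobian of $\overline X_H$, which excludes (b).
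\end{proof}

\begin{prop}\label{push}
An element $w\in F$ is cuspidal if and only if its $F$-conjugacy class has finite orbit under $P$.
\end{prop}

\begin{proof}
Let $G$ be the centralizer of $w$ in $P$, and $\overline G$ its image in $Q$. The orbit is finite if and only if $\pr_1(G)$ is open. If $w$ is cuspidal, this holds because $G$ contains a conjugate of $D$ or of the switch of some $b(C\times\Delta)$. Conversely, suppose that $w\neq1$ and that $\pr_1(G)$ is open.

\emph{Case 1: $w\notin N$.} Put $A=\langle\pr_2(w)\rangle$, and let $A'\cong\Zl$ be its centralizer in $\Delta$. Then $1\times A\subseteq\overline G\subseteq\Delta\times A'$. So $\overline G$ is open in $\Delta\times A'$ and contains $H\times A$ for some open $H$. Since $L_k^{1\times A}=0$ for all $k$, we have $G\cap N=1$. Thus $G$ defines a lifting $H\times A\to P$ which sends $(1,\pr_2(w))$ to $w$.

It follows that $[\Delta:H]\theta$ vanishes on $\Delta\times A$. By the switched form of Lemma \ref{theta}(ii), $A$ lies in a cuspidal inertia subgroup $C$. By (U), our lifting is $N$-conjugate to the restriction of the switch of $b$. So $w$ is cuspidal by Lemma \ref{cusp}(i).

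\emph{Case 2: $w\in N$.} The leading term of $w$ is a nonzero $\overline G$-invariant element of some $L_k$. By Lemmas \ref{loc}(i), \ref{Lk} and \ref{orbit}, we have $k=1$, and the leading term is $\lambda[g]$ with $\lambda\neq0$. After conjugating $w$ in $F$, we may assume $g=1$. Then $\overline G$ is the diagonal copy of an open subgroup $H\subseteq\Delta$. Write $e=[1]$.

Suppose that $w=c^\lambda m$ with $m\in N_j$, $j\geq2$. We show that conjugation by $N_{j-1}$ moves $m$ into $N_{j+1}$. In the limit, $w$ is then $N$-conjugate to $c^\lambda$, as required.

For $h\in H$, choose $d\in D$ above $(h,h)$ and $n\in N$ with $nd\in G$. Then $n$ commutes with $c^\lambda$ modulo $N_j$. A free Lie $\Zl$-algebra is torsion-free, and the centralizer of a free generator is spanned by that generator. Hence $n\in N_{j-1}\langle c\rangle$. As $c\in D$, we may assume $n\in N_{j-1}$. The equation $nd\,w\,(nd)^{-1}=w$ now shows that the image $\overline m$ of $m$ in
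\[ M=L_j\big/\lambda[L_{j-1},e] \]
is fixed by $(h,h)$. Bracketing with $e$ adds the member $1$ to a multidegree, so $M$ inherits the grading by $S_j$. The only finite $\overline G$-orbit on $S_j$ is $\{1,\dots,1\}$, where the fiber is zero. So $\overline m=0$ by Lemma \ref{loc}(i), and this gives the desired conjugation.
\end{proof}

\begin{cor}\label{two}
Let $\varphi:\Delta_{X_2}\isom\Delta_{Y_2}$ be admissible.
\begin{itemize}
\item[(i)] After composition with an inner automorphism, $\varphi$ lies over $\alpha\times\alpha$ for some $\alpha:\Delta_X\isom\Delta_Y$.
\item[(ii)] Both $\varphi|_F$ and $\alpha$ are cuspidal.
\item[(iii)] The map $\mcI_2(X,Y)\to\mcI_1(X,Y)$ is injective, and $\varphi$ commutes with the switch up to an inner automorphism.
\end{itemize}
\end{cor}

\begin{proof}
The isomorphism $\varphi$ lies over some $\alpha\times\beta$. The class of $\varphi(c)$ in $\Zl[[\Delta_Y]]$ is nonzero and is fixed by all $(\alpha(g),\beta(g))$. By Lemmas \ref{loc}(i) and \ref{orbit}, these pairs fix a point of $\Delta_Y$. So $\alpha$ and $\beta$ are conjugate, which gives (i).

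By Proposition \ref{push}, $\varphi|_F$ is cuspidal. The cuspidal elements of $\Delta$ are the images of those of $F$, so (ii) follows. Assertion (iii) follows from (i) and (U).
\end{proof}

\section{The proof of Theorem B}

Uniqueness is Corollary \ref{two}(iii), so we prove existence. We mark the objects attached to $Y$ with a prime. Using $\alpha$ and Lemma \ref{Lk}, we identify $\Delta'$, $Q'$, $L_k'$ with $\Delta$, $Q$, $L_k$. We shall construct compatible homomorphisms
\[ \varphi_k:P\to P'/N_k'\qquad(k\geq2) \]
over $Q$.

Since $\alpha$ is cuspidal, Lemma \ref{theta}(i) shows that $\theta'$ is a unit multiple of $\theta$. This gives an isomorphism $P/N_2\isom P'/N_2'$ over $Q$, and hence $\varphi_2$. Once all $\varphi_k$ are constructed, their limit $P\to P'$ is bijective on $L_1$, hence on every $L_k$. It is therefore an isomorphism, and it is admissible because it lies over $Q$.

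Suppose that $\varphi_k$ is given. The obstruction to lifting it to $P'/N_{k+1}'$ is a class
\[ o\in H^2(P,L_k)=H^1(\Delta,W_k). \]
This module is graded by $Q\backslash S_k$. Let $Z\subseteq Q\backslash S_k$ be the closed set of orbits of multisets $\{g_1,\dots,g_k\}$ for which all $g_ig_j^{-1}$ are cuspidal. The next three lemmas show that $o=0$, which completes the proof.

\begin{lemma}
The class $o$ lies in $H^1(\Delta,W_k)_Z$.
\end{lemma}

\begin{proof}
Let $\widetilde J$ be the group of pairs $(\tau,\tau')$ of admissible automorphisms of $P$ and $P'$ which lie over one and the same automorphism of $Q$ of the form $\sigma\times\sigma$. It is closed in $\Aut(P)\times\Aut(P')$, hence virtually pro-$l$. By condition (1) and Corollary \ref{two}(i), its image in $\Out(\Delta)$ contains $J$.

The element $\tau'[1]\in L_1$ is fixed by the diagonal, so it is a unit multiple of $[1]$. Thus $\tau'$ acts on $L_1$ as a scalar times $[g]\mapsto[\sigma(g)]$. It follows that $\widetilde J$ acts on $H^2(P,L_k)$, through $\tau$ on $P$ and $\tau'$ on $L_k$, compatibly with the grading and with the action of $\sigma$ on $Q\backslash S_k$.

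By (U), $\tau'\varphi_k\tau^{-1}$ is $N'$-conjugate to $\varphi_k$. As $N'$ acts trivially on $L_k$, the two homomorphisms have the same obstruction. So $o$ is $\widetilde J$-invariant.

The finite set of conjugacy classes of the $g_ig_j^{-1}$ depends only on the $Q$-orbit of $\{g_1,\dots,g_k\}$. So by condition (2), every finite $\widetilde J$-orbit in $Q\backslash S_k$ lies in $Z$. Now apply Lemma \ref{loc}(i).
\end{proof}

\begin{lemma}
The class $o$ lies in $\Hp(\Delta,W_k)$.
\end{lemma}

\begin{proof}
Let $C=\langle\gamma\rangle$ be a cuspidal inertia subgroup. By \eqref{HS}, it suffices to lift the restriction of $\varphi_k$ to $\pr_1^{-1}(C)$. Take $b,z,c_C$ and $b',z'$ as in Lemma \ref{cusp}. By (U), we may conjugate $\varphi_k$ so that $\varphi_k\circ b\equiv b'$ modulo $N_k'$. Then $\varphi_k(c_C)\in N'/N_k'$ commutes with $z'$. By Lemma \ref{cusp}(iii), it lifts to an element $v\in N'$ which commutes with $z'$. By Lemma \ref{cusp}(ii), $b'$ and $c_C\mapsto v$ define a lifting $\pr_1^{-1}(C)\to P'$.
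\end{proof}

\begin{lemma}
We have $\Hp(\Delta,W_k)_Z=0$.
\end{lemma}

\begin{proof}
We check that the fibers vanish. Let $s\in S_k/\Delta$ be the class of a multiset $\{g_1,\dots,g_k\}$ lying over $Z$, and let $A\subseteq\Delta$ be the stabilizer of $s$. By Lemma \ref{loc}(ii), the fiber is $\Hp(\Delta,\Ind_A^\Delta(W_k)_s)$.

If the multiset is constant, then $(W_k)_s=0$ because $k\geq2$. Otherwise some $g_ig_j^{-1}$ is a nontrivial element of a cuspidal inertia subgroup $C$. An open subgroup of $A$ commutes with it, as in the proof of Lemma \ref{orbit}, and so lies in $C$. Hence $A\subseteq C$, and Lemma \ref{par} applies.
\end{proof}

\section{Cuspidalization over general fields}

We begin with the geometric statement.

\begin{proof}[Proof of Theorem \ref{C}]
Write $\Delta_n=\Delta_{X_n}$ and $F_{n,j}=\ker(p_j:\Delta_n\to\Delta_{n-1})$. Corollary \ref{two} gives injectivity for $n=1$ and compatibility with $\mfS_2$. Let $n\geq2$, and assume that all elements of $\mcI_n(X,Y)$ are compatible with $\mfS_n$. Let $Z$ be a geometric fiber of $X_n\to X_{n-1}$, and $Z'$ its analogue for $Y$. Then $\Delta_Z=F_{n,n}$, and there is an exact sequence
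\[ 1\to\Delta_{Z_2}\to\Delta_{n+1}\to\Delta_{n-1}\to1. \]
The kernels of the two projections of $\Delta_{Z_2}$ are $F_{n+1,n}$ and $F_{n+1,n+1}$.

\emph{Injectivity.} This is a consequence of the following statement.
\begin{itemize}
\item[($*$)] An automorphism of $\Delta_{n+1}$ which preserves $F_{n+1,n}$ and $F_{n+1,n+1}$, and induces the identity on $\Delta_{n+1}/F_{n+1,n+1}$, is inner.
\end{itemize}
Indeed, its restriction to $\Delta_{Z_2}$ is inner by Corollary \ref{two}(iii), and it induces the identity on $\Delta_{n-1}$. So (E) applies.

\emph{Construction of a lifting.} Let $\varphi:\Delta_{X_n}\isom\Delta_{Y_n}$ be admissible, and let $\beta:\Delta_Z\isom\Delta_{Z'}$ be its restriction. Since $n\geq2$, the kernel of $\Delta_n\to\Delta_{n-2}$ is the group $P$ of a hyperbolic curve, with $F=\Delta_Z$, and $\varphi$ is admissible on it. So $\beta$ is cuspidal by Corollary \ref{two}(ii). By Proposition \ref{push}, the image $J$ of $\Delta_{n-1}$ in $\Out(\Delta_Z)$ satisfies condition (2) of Theorem \ref{B}. Condition (1) follows from the displayed sequence and its analogue for $Y$.

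Hence $\beta$ lifts to an admissible isomorphism $\beta_2:\Delta_{Z_2}\isom\Delta_{Z'_2}$. By Corollary \ref{two}(iii), $\beta_2$ is compatible with the outer actions of $\Delta_{X_{n-1}}\cong\Delta_{Y_{n-1}}$ and with the switch. By (E), it extends to an isomorphism $\Phi:\Delta_{X_{n+1}}\isom\Delta_{Y_{n+1}}$. This isomorphism lifts $\varphi$ and commutes with the transposition $(n,n+1)$ up to an inner automorphism.

\emph{Symmetry.} The group $F_{n+1,n+1}$ is the pro-$l$ fundamental group of $X\setminus\{x_1,\dots,x_n\}$, and $\Phi$ is cuspidal on it by Corollary \ref{two}(ii). A cuspidal inertia subgroup belongs to $x_n$ if and only if $p_n$ kills it. It belongs to $x_j$, $j<n$, if and only if $p_n$ maps it onto a nontrivial subgroup of $F_{n,j}$. Since $p_n\Phi$ is conjugate to $\varphi p_n$, the isomorphism $\Phi$ respects the labels $1,\dots,n$ of these cusps.

For $\pi\in\mfS_n$, consider the automorphism $\Psi=\Phi^{-1}\pi^{-1}\Phi\pi$ of $\Delta_{n+1}$. It preserves $F_{n+1,n+1}$. By the induction hypothesis, we may change it by an inner automorphism so that it induces the identity on $\Delta_n$. It then preserves $\Delta_{Z_2}$. It also preserves the class of inertia subgroups at $x_n$, which generate the kernel of $\Delta_{Z_2}\to\Delta_Z\times\Delta_Z$. So $\Psi$ acts on $\Delta_Z\times\Delta_Z$ and preserves the second factor. It must preserve the centralizer of that factor, which is the first factor. Thus $\Psi$ preserves $F_{n+1,n}$, and it is inner by ($*$).

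We conclude that $\Phi$ is compatible with $\mfS_{n+1}$. Since it respects $\ker p_{n+1}$, it is admissible. This proves surjectivity. By injectivity, every element of $\mcI_{n+1}(X,Y)$ is the class of such a $\Phi$, which completes the induction.
\end{proof}

\begin{lemma}\label{cuspidal}
In the situation of Theorem \ref{A}, the isomorphism $\alpha=\alpha_1|_{\Delta_X}$ is cuspidal.
\end{lemma}

\begin{proof}
Up to a character of finite order, the determinant of $\Delta_X^{\mathrm{ab}}$ is a positive power of $\chi_K$. So $\chi_K$ has infinite image if and only if $\chi_L$ has. In that case we apply \cite[Corollary 2.7(i)]{CmbGC}. It states that an isomorphism compatible with outer actions whose $l$-adic cyclotomic characters have open image preserves cuspidal inertia subgroups.

Otherwise, the cuspidal conjugacy classes of $\Delta_Y$ have finite $G_L$-orbits. By Corollary \ref{galois}, $\alpha^{-1}$ maps each cuspidal inertia subgroup of $\Delta_Y$ onto one of $\Delta_X$. Suppose that some cusp of $X$ is missed. Take an open $H\subseteq\Delta_X$ such that $Y_{\alpha(H)}$ has positive genus, and divide $H$ by its inertia subgroups coming from $Y$. The quotient is the pro-$l$ fundamental group of an affine curve, hence free. It is also that of $\overline Y_{\alpha(H)}$, which is not free. This is a contradiction.
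\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $J$ be the image of $G_K$ in $\Out(\Delta_X)$, and let $\alpha=\alpha_1|_{\Delta_X}$. Then $\alpha J\alpha^{-1}$ is the image of $G_L$, so condition (1) of Theorem \ref{B} holds. Condition (2) is Corollary \ref{galois}, and $\alpha$ is cuspidal by Lemma \ref{cuspidal}. By Theorems \ref{B} and \ref{C}, $\alpha$ lifts to a unique element of $\mcI_n(X,Y)$.

The Galois groups act by admissible outer automorphisms. So by uniqueness, the lifting is compatible with the isomorphism $G_K\isom G_L$ induced by $\alpha_1$. By (E), it extends to $\alpha_n$, uniquely up to conjugation by $\Delta_{Y_n}$. Compatibility with $\mfS_n$ and with $p_n$ follows from Theorem \ref{C} and (E). Together these give compatibility with every $p_j$.
\end{proof}

For $x\in X(K)$, we regard $\Pi_{X\setminus\{x\}}$ as a subgroup of $\Pi_{X_2}$, namely the inverse image under $\pr_1$ of a decomposition group of $x$.

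\begin{cor}\label{point}
Suppose that $K$ satisfies {\rm(a)} or {\rm(b)}. Let $x\in X(K)$ and $y\in Y(L)$, and let
\[ \alpha:\Pi_{X\setminus\{x\}}\isom\Pi_{Y\setminus\{y\}} \]
be an isomorphism which respects the geometric subgroups and maps a decomposition group of $x$ onto one of $y$. Let $\alpha_1:\Pi_X\isom\Pi_Y$ be the induced isomorphism. Then the lifting $\alpha_2$ of Theorem \ref{A}, after conjugation by an element of $\Delta_{Y_2}$, restricts to $\alpha$.

Moreover, if $\alpha_1$ matches decomposition groups of $x'\in X(K)$ and $y'\in Y(L)$, then it lifts to an isomorphism $\Pi_{X\setminus\{x'\}}\isom\Pi_{Y\setminus\{y'\}}$.
\end{cor}

\begin{proof}
Put $U=X\setminus\{x\}$ and $V=Y\setminus\{y\}$. Let $I_x$ and $I_y=\alpha(I_x)$ be the given inertia subgroups. By Theorem \ref{A} and Corollary \ref{two}(i), there is an admissible $\psi:\Delta_{U_2}\isom\Delta_{V_2}$ over $\alpha\times\alpha$. Let $b$ and $b'$ be the homomorphisms of Lemma \ref{cusp} for $I_x$ and $I_y$. By (U), we may assume that $\psi\circ b=b'\circ(\alpha\times\alpha)$.

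The kernel of $\Delta_{U_2}\to\Delta_{X_2}$ is normally generated by $b(I_x\times1)$ and its switch. So $\psi$ descends to an admissible $\varphi:\Delta_{X_2}\isom\Delta_{Y_2}$ lifting $\alpha_1|_{\Delta_X}$. The composite of $b|_{1\times\Delta_U}$ with $\Delta_{U_2}\to\Delta_{X_2}$ is conjugate to the inclusion of the fiber over $x$: slide the first point into $x$ in the construction of $b$. Hence, after conjugation, $\varphi$ agrees with $\alpha$ on $\Delta_U$. By Corollary \ref{two}(iii), we may conjugate $\alpha_2$ so that it restricts to $\varphi$.

Now $\alpha$ and $\alpha_2|_{\Pi_U}$ agree on $\Delta_U$ and induce the same map to $G_L$. Their values therefore differ by elements of $\Delta_{Y_2}$ which centralize $\Delta_V$. Such an element acts trivially on $\Zl[[\Delta_Y]]$, so it has trivial image in $\Delta_Y\times\Delta_Y$. It then lies in the center of $\Delta_V$, and is trivial. This proves the first assertion.

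For the second, restrict $\alpha_2$ to the inverse images under $\pr_1$ of the decomposition groups of $x'$ and $y'$.
\end{proof}

One may also restrict $\alpha_2$ over the decomposition group of a rational cusp. This extends the existence statement of \cite[Theorem B]{W}, on the curve $X$ with a tripod attached at that cusp, to all fields satisfying (a) or (b).

\begin{rem}\label{auto}
If $K$ is finite, $\Delta_X$ is the kernel of the maximal torsion-free abelian quotient of $\Pi_X$ \cite[Proposition 3.3]{T}. If $K$ is a number field or a $p$-adic local field, every nontrivial topologically finitely generated closed normal subgroup of $G_K$ is open \cite[Theorem 1.7]{Abs}, hence not pro-$l$. So $\Delta_X$ is the largest topologically finitely generated closed normal pro-$l$ subgroup of $\Pi_X$. Thus, if $K$ and $L$ are both finite, both number fields, or both $p$-adic local fields, Theorem \ref{A} applies to every isomorphism $\Pi_X\isom\Pi_Y$.
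\end{rem}

Finally, we show that condition (a) is necessary in positive characteristic.

\begin{prop}\label{sharp}
Let $K$ be a field of characteristic $p>0$, $p\neq l$, such that $\chi_K$ has finite image. Let $X=\mathbb{P}^1_K\setminus\{0,1,\infty\}$. Then $\Pi_X$ has an automorphism over $G_K$ whose restriction to $\Delta_X$ does not lift to $\mcI_2(X,X)$.
\end{prop}

\begin{proof}
The outer action of $G_K$ factors through $G_{\mathbb{F}_p}\cong\widehat{\mathbb{Z}}$. Since $p$ has infinite order in $\Zl^\times$, the image of $G_K$ in $\widehat{\mathbb{Z}}$ has trivial $l$-part. So the image $J$ of $G_K$ in $\Out(\Delta)$ is finite of order prime to $l$. It acts on $\Delta^{\mathrm{ab}}\cong\Zl^2$ by scalars.

The homomorphism $\Out(\Delta)\to\mathrm{GL}_2(\Zl)$ is surjective with pro-$l$ kernel. Choose $a\in\Out(\Delta)$ whose image does not permute the three lines spanned by the cuspidal inertia subgroups. The inclusion of $J$ and its conjugate by $a$ have the same composite to $\mathrm{GL}_2(\Zl)$. By the Schur--Zassenhaus theorem, we may change $a$ by an element of the kernel so that it centralizes $J$. By (E), it then extends to an automorphism of $\Pi_X$ over $G_K$. It is not cuspidal, so it does not lift, by Corollary \ref{two}(ii).
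\end{proof}

\end{document}
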